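\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ihom{\underline{\operatorname{hom}}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\ev{\operatorname{ev}}
\newcommand\rev{{\operatorname{rev}}}
\newcommand\ot{\otimes}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}
\newcommand\CTR{\mathcal Z}

\begin{document}
\title[Inert and factorizable subcategories]{Inert subcategories are transparent and factorizable subcategories are direct factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M15, 18M05}
\keywords{braided tensor category, Drinfeld center, M\"uger centralizer, Delannoy category}

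\begin{abstract}
Let $\CC$ be a braided tensor category, not necessarily finite or semisimple. We show that an object of $\CC$ which is transparent in the Drinfeld center $\CTR(\CC)$ is transparent in every braided tensor category having $\CC$ as a tensor subcategory. This answers a question of Etingof and Snowden on categories that equal their own center. For the Delannoy category we show that even the image of an arbitrary braided tensor functor is transparent.

We also remove the finiteness hypotheses from M\"uger's factorization theorem: $\CC$ is a direct factor of all its braided extensions if and only if $\CTR(\CC)=\CC^\rev\boxtimes\CC$. The extensions need not be rigid.
\end{abstract}
\maketitle

\section{Introduction}

M\"uger \cite{Mue} studied the position of a subcategory $\CC$ in a modular category $\B$ by means of its centralizer $\CC'$, the category of objects whose double braiding with every object of $\CC$ is trivial. He proved that $\B\simeq\CC'\boxtimes\CC$ if $\CC$ is itself modular. The theorem holds for braided fusion categories \cite{DGNO}, and Laugwitz and Walton \cite{LW} extended it to nonsemisimple finite modular categories, building on work of Shimizu \cite{Shi}. A related result is the invertibility of nondegenerate finite braided tensor categories \cite{BJSS}.

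Infinite tensor categories can behave quite differently. Etingof and Snowden \cite{ES} found finitely generated symmetric tensor categories, other than vector spaces, that are \emph{inert}: the canonical functor to the Drinfeld center is an equivalence. One of them is the Delannoy category of \cite{HSS}. Thus the usual way of making the objects of a symmetric category braid nontrivially, passing to the center, achieves nothing for these categories.

We are led to two questions:
\begin{itemize}
\item Can an object of an inert category be made to braid nontrivially by first enlarging the category and then passing to the center?
\item Which braided tensor categories are direct factors of every braided tensor category containing them?
\end{itemize}
The first is raised in \cite[Question 10.14]{ES}. There it is settled for representation categories of affine group schemes by de-equivariantization, and the Delannoy category is singled out as an open case. We show that no enlargement helps, for any inert category. For the Delannoy category this remains true if the embedding is replaced by an arbitrary braided tensor functor. The answer to the second question is that it suffices to test the single extension $\CC\subset\CTR(\CC)$.

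Neither dimension counts nor fiber functors are available in this generality. Instead we use that an object $Z$ of the larger category has two half-braidings with $\CC$, by overcrossing and by undercrossing. We form the inner hom-object between these two structures, using a result of Schauenburg \cite{Sch}. Its largest subobject in $\CC$ belongs to $\CTR(\CC)$, and it controls the double braiding of $Z$ with $\CC$. The comparison of overcrossing with undercrossing is familiar from $\alpha$-induction \cite{BEK}. That adjoint functors transport half-braidings is also a known principle; see \cite{FLP} for a general treatment.

\section{Transparent objects and direct factors}\label{sec:main}

This section contains the theorems. We deduce them from three propositions and a corollary, which are proved in Section \ref{sec:tools}.

Let $k$ be an algebraically closed field of any characteristic. As in \cite{EGNO}, a $k$-linear abelian category is \emph{locally finite} if its objects have finite length and its morphism spaces have finite dimension. A \emph{tensor category} is a locally finite rigid monoidal category with bilinear tensor product whose unit $I$ has endomorphism ring $k$. Tensor functors are exact. Tensor subcategories are full and closed under finite direct sums, subquotients, tensor products and duals. Symmetric tensor categories are also called pre-Tannakian.

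Objects $X$ and $Z$ of a category with braiding $c$ \emph{centralize} each other if $c_{X,Z}c_{Z,X}=\id$. An object is \emph{transparent} if it centralizes all objects. A braided tensor category is \emph{nondegenerate} if its transparent objects are direct sums of copies of $I$.

Fix a braided tensor category $\CC$. By an \emph{extension} of $\CC$ we mean a locally finite braided monoidal category $\B$ with bilinear tensor product such that
\begin{itemize}
\item each functor $Z\ot-$ has a right adjoint $\ihom(Z,-)$;
\item $\CC$ is a full $k$-linear braided monoidal subcategory of $\B$, closed under subquotients.
\end{itemize}
Every braided tensor category having $\CC$ as a tensor subcategory is an extension. We write $\CC'\subset\B$ for the full subcategory of objects centralizing all objects of $\CC$.

The braiding and its inverse turn $X\in\CC$ into two objects $X^+$ and $X^-$ of $\CTR(\CC)$. Through $X\mapsto X^+$, the center is an extension of $\CC$. The centralizer of the objects $X^+$ consists of the objects $Y^-$, and conversely. We call $\CC$ \emph{inert} if every object of $\CTR(\CC)$ has the form $X^+$. In that case $X^-=X^+$ for all $X$, so that $\CC$ is symmetric.

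\begin{Thm}\label{thm:transparent}
An object $X\in\CC$ is transparent in every extension of $\CC$ if and only if $X^+$ is transparent in $\CTR(\CC)$.
\end{Thm}
\begin{proof}
The condition is necessary because $\CTR(\CC)$ is an extension. It is sufficient by Corollary \ref{cor:key}(1).
\end{proof}

The following answers the question of Etingof and Snowden.

\begin{Cor}\label{cor:inert}
The category $\CC$ is inert if and only if all its objects are transparent in every extension. In particular, if an inert category $\CC$ is a tensor subcategory of a pre-Tannakian category $\A$, then $\CC$ lies in the M\"uger center of $\CTR(\A)$.
\end{Cor}
\begin{proof}
If $\CC$ is inert, then $\CTR(\CC)$ is symmetric and the theorem applies. Conversely, if all $X^+$ are transparent, then every object of $\CTR(\CC)$ has the form $Y^-$. In particular $X^+=X^-$ for all $X$, and $\CC$ is inert. Finally, $\CC\subset\A\subset\CTR(\A)$ are inclusions of tensor subcategories, so $\CTR(\A)$ is an extension of $\CC$.
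\end{proof}

A finite braided tensor category always embeds in a nondegenerate one, namely its center. In general the center is the only candidate that needs to be examined.

\begin{Cor}
The category $\CC$ is a tensor subcategory of a nondegenerate braided tensor category if and only if $\CTR(\CC)$ is nondegenerate.
\end{Cor}
\begin{proof}
A transparent object of $\CTR(\CC)$ centralizes all $Y^-$, and hence has the form $X^+$. By Theorem \ref{thm:transparent}, $X$ is transparent in every extension. If one extension is nondegenerate, then $X$ is a direct sum of copies of $I$. The converse is clear.
\end{proof}

In Corollary \ref{cor:inert} the inclusion cannot in general be replaced by a braided tensor functor. Let $k=\mathbb C$, and let $G\neq1$ be a profinite group with no finite conjugacy class other than $\{1\}$. Then $\Rep G$ is inert. Let $K$ be the closed subgroup generated by some $g\neq1$. The action of $g$ defines a half-braiding on the unit of $\Rep K$, and the resulting object does not centralize the image of $\Rep G\to\Rep K\to\CTR(\Rep K)$.

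For the Delannoy category even this is impossible. The reason is that it is generated by an ordered \'etale algebra, a notion recalled in Section \ref{sec:ordered}.

\begin{Thm}\label{thm:ordered}
Let $\D$ be a pre-Tannakian category generated by ordered \'etale algebras, for example the Delannoy category. Let $\F\colon\D\to\B$ be any braided tensor functor to a braided tensor category. Then $\F(X)$ is transparent for every $X\in\D$.
\end{Thm}
\begin{proof}
The subquotients of the objects $\F(X)$ form a tensor subcategory $\CC\subset\B$, which is symmetric by naturality of the braiding. It is generated by the images of the given algebras, and these are again ordered \'etale algebras. By Proposition \ref{prop:ordered}, $\CC$ is inert. Now apply Corollary \ref{cor:inert}.
\end{proof}

We turn to the second question. The first step does not require $\CC$ to be nondegenerate.

\begin{Thm}\label{thm:cover}
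The following are equivalent.
\begin{enumerate}
\item Every object of $\CTR(\CC)$ is a quotient of some $Y^-\ot X^+$ with $X,Y\in\CC$.
\item In every extension of $\CC$, every object is a quotient of some $W\ot X$ with $W\in\CC'$ and $X\in\CC$.
\end{enumerate}
\end{Thm}
\begin{proof}
Statement (1) is statement (2) for the extension $\CTR(\CC)$. The other implication is Corollary \ref{cor:key}(2).
\end{proof}

In any extension $\B$, the subcategories $\CC'$ and $\CC$ centralize each other. The tensor product therefore induces a braided monoidal functor from their Deligne product,
\[
  \Phi_\B\colon\CC'\boxtimes\CC\to\B,\qquad W\boxtimes X\mapsto W\ot X.
\]
As in the finite case, we call $\CC$ \emph{factorizable} if $\Phi_{\CTR(\CC)}\colon\CC^\rev\boxtimes\CC\to\CTR(\CC)$ is an equivalence.

\begin{Thm}\label{thm:split}
The functor $\Phi_\B$ is an equivalence for every extension $\B$ of $\CC$ if and only if $\CC$ is factorizable.
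\end{Thm}
\begin{proof}
Only sufficiency needs proof. Let $X\in\CC\cap\CC'$. Then $\id_X$ is a morphism $X^-\to X^+$. By factorizability it comes from
\[
  \Hom(X\boxtimes I,I\boxtimes X)=\Hom(X,I)\ot\Hom(I,X).
\]
Thus $X$ is a summand of a direct sum of copies of $I$, and hence is such a sum. By Proposition \ref{prop:ff}, $\Phi_\B$ is exact and fully faithful.

Every object of a Deligne product is a quotient of one of the form $Y\boxtimes X$, so condition (1) of Theorem \ref{thm:cover} holds. Applying condition (2) twice, we can write any object of $\B$ as the cokernel of a morphism between objects in the image of $\Phi_\B$. Since $\Phi_\B$ is full and exact, it is essentially surjective.
\end{proof}

A finite braided tensor category is factorizable if and only if it is nondegenerate \cite[Theorem 1.1]{Shi}. Hence a nondegenerate finite braided tensor category is a direct factor of all its extensions, including those that are neither finite nor rigid.

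For infinite $\CC$, nondegeneracy is not enough. Let $\B$ be the category of finite-dimensional $\mathbb Z$-graded complex vector spaces, with braiding given by $q^{mn}$ in degrees $m,n$, where $q\in\mathbb C^\times$ is not a root of unity. The evenly graded spaces form a proper nondegenerate subcategory with trivial centralizer.

\section{Comparing half-braidings}\label{sec:tools}

We first collect some facts on centralizers and Deligne products. We then construct the central object attached to an object of an extension. The last subsection, on ordered algebras, does not depend on that construction.

\subsection{Preliminaries}\label{sec:prelim}

Let $\B$ be an extension of $\CC$. We omit associativity and unit constraints. Since $\B$ is braided and has inner hom-functors, its tensor product is right exact in both variables. The dual $V^*$ of $V\in\CC$ is both a left and a right dual, so $V\ot-$ and $-\ot V$ are exact on $\B$. The unit is simple in $\CC$, and hence in $\B$.

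A \emph{half-braiding} on $M\in\B$ is a family of isomorphisms $\sigma_{M,V}\colon M\ot V\to V\ot M$, natural in $V\in\CC$, such that $\sigma_{M,I}=\id$ and
\[
  \sigma_{M,U\ot V}=(U\ot\sigma_{M,V})(\sigma_{M,U}\ot V).
\]
Objects with half-braidings, together with the morphisms of $\B$ commuting with them, form a monoidal category $\CTR_\CC(\B)$ \cite{Maj}, in which
\[
  \sigma_{M\ot N,V}=(\sigma_{M,V}\ot N)(M\ot\sigma_{N,V}).
\]
It contains $\CTR(\CC)=\CTR_\CC(\CC)$ as a full monoidal subcategory. The braiding of $\CTR(\CC)$ is given by the maps $\sigma_{M,N}$.

Every $M\in\B$ carries the half-braidings
\[
  \sigma^+_{M,V}=c_{M,V}\qquad\text{and}\qquad\sigma^-_{M,V}=c_{V,M}^{-1}.
\]
Both are natural in $M$, and they define monoidal functors $M\mapsto M^\pm$ from $\B$ to $\CTR_\CC(\B)$. The objects $M$ and $V$ centralize each other if and only if $\sigma^+_{M,V}=\sigma^-_{M,V}$. Likewise, for $X\in\CC$ and $(M,\sigma)\in\CTR(\CC)$,
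\begin{equation}\label{eq:cent}
  X^\pm\text{ centralizes }(M,\sigma)\quad\Longleftrightarrow\quad\sigma_{M,X}=\sigma^\mp_{M,X}.
\end{equation}

Since $\CC$ is rigid, \cite[Proposition 3.1]{Sch} shows that $\CTR_\CC(\B)$ has inner hom-functors and that the forgetful functor to $\B$ preserves them. Explicitly:
\begin{itemize}
\item[(H)] For $M,N\in\CTR_\CC(\B)$, the object $\ihom(M,N)$ of $\B$ has a half-braiding with the following property. For every $T\in\CTR_\CC(\B)$, a morphism $T\to\ihom(M,N)$ of $\B$ commutes with the half-braidings if and only if the corresponding morphism $M\ot T\to N$ does.
\end{itemize}
The half-braidings in \cite{Sch} are not required to be invertible, but over a rigid category they are invertible automatically \cite[Section 3.1]{Sch}. If $\B$ is rigid, (H) amounts to taking $M^*\ot N$ in $\CTR_\CC(\B)$.

The subcategory $\CC'$ is closed under direct sums and tensor products. It is closed under subquotients because tensoring with objects of $\CC$ is exact. It is also closed under inner hom-functors. Indeed, let $W_1,W_2\in\CC'$ and $H=\ihom(W_1,W_2)$. Evaluation is a morphism $W_1^\pm\ot H^\pm\to W_2^\pm$ for either sign, and $W_i^+=W_i^-$. By (H), the identity is a morphism from both $H^+$ and $H^-$ to $\ihom(W_1^+,W_2^+)$. Hence $H^+=H^-$.

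We need three properties of the Deligne product of locally finite categories. First,
\[
  \Hom(W_1\boxtimes X_1,W_2\boxtimes X_2)=\Hom(W_1,W_2)\ot\Hom(X_1,X_2).
\]
Second, a bilinear functor that is exact in both variables induces an exact functor on the Deligne product. For these see \cite[Proposition 1.11.2]{EGNO}. Third, every object is a quotient of an object of the form $W\boxtimes X$, and a subobject of another one. To see this, realize the factors as categories of finite-dimensional comodules. An object of the product is then a finite-dimensional module over $R\ot S$, where $R$ and $S$ are the duals of finite-dimensional subcoalgebras. It is therefore a quotient of $R^n\ot S$ and a submodule of $(R^*)^n\ot S^*$ for some $n$.

\subsection{The central object attached to an object of an extension}

The next proposition expresses the difference between $Z^-$ and $Z^+$ by an object that lives in $\CC$.

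\begin{Prop}\label{prop:key}
For every $Z\in\B$ there are an object $E\in\CTR(\CC)$ and a morphism
\[
  p\colon Z^-\ot E\to Z^+
\]
in $\CTR_\CC(\B)$ which is a split epimorphism in $\B$.
\end{Prop}
\begin{proof}
Objects of $\B$ have finite length, and $\CC$ is closed under direct sums and quotients. So every $M\in\B$ has a largest subobject $M_\CC$ belonging to $\CC$. Every morphism from an object of $\CC$ to $M$ factors through $M_\CC$. We claim that for $V\in\CC$ there are equalities of subobjects
\begin{equation}\label{eq:proj}
  (M\ot V)_\CC=M_\CC\ot V,\qquad (V\ot M)_\CC=V\ot M_\CC.
\end{equation}
By exactness, $M_\CC\ot V$ is a subobject of $M\ot V$, and it belongs to $\CC$. Conversely, a morphism $T\to M\ot V$ with $T\in\CC$ corresponds to a morphism $T\ot V^*\to M$. The latter factors through $M_\CC$, so the former factors through $M_\CC\ot V$. This proves the first equality, and the second is proved in the same way.

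Suppose now that $M$ has a half-braiding. Being an isomorphism, $\sigma_{M,V}$ maps $(M\ot V)_\CC$ onto $(V\ot M)_\CC$. By \eqref{eq:proj} it restricts to an isomorphism $M_\CC\ot V\to V\ot M_\CC$. The axioms of a half-braiding pass to these restrictions. Thus $M_\CC$ is an object of $\CTR(\CC)$, and its inclusion in $M$ is a morphism of $\CTR_\CC(\B)$.

Using (H), put
\[
  E=\ihom(Z^-,Z^+)_\CC,
\]
and let $p$ be the composite
\[
  Z^-\ot E\longrightarrow Z^-\ot\ihom(Z^-,Z^+)\longrightarrow Z^+,
\]
where the second arrow is evaluation. Both arrows commute with the half-braidings.

Let $j\colon I\to\ihom(Z,Z)$ be the morphism of $\B$ corresponding to $\id_Z$. It need not commute with the half-braidings. But $I\in\CC$, so $j$ factors through a morphism $j_0\colon I\to E$ of $\B$, and $p(Z\ot j_0)=\id_Z$.
\end{proof}

\begin{Cor}\label{cor:key}
Let $Z\in\B$, and let $E$ be as in Proposition \ref{prop:key}.
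\begin{enumerate}
\item If $X\in\CC$ and $X^+$ centralizes $E$ in $\CTR(\CC)$, then $X$ centralizes $Z$ in $\B$.
\item If $E$ is a quotient of $Y^-\ot X^+$ with $X,Y\in\CC$, then $Z$ is a quotient of $W\ot X$ for some $W\in\CC'$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) By \eqref{eq:cent} we have $\sigma_{E,X}=\sigma^-_{E,X}$. Hence the half-braiding of $Z^-\ot E$ at $X$ is $\sigma^-_{Z\ot E,X}$. Since $p$ commutes with the half-braidings and $\sigma^-$ is natural,
\[
  \sigma^+_{Z,X}(p\ot X)=(X\ot p)\,\sigma^-_{Z\ot E,X}=\sigma^-_{Z,X}(p\ot X).
\]
Cancelling the epimorphism $p\ot X$ gives the claim.

(2) Composing the given quotient map with $p$, we obtain a morphism
\[
  q\colon(Z\ot Y)^-\ot X^+\to Z^+
\]
of $\CTR_\CC(\B)$ which is an epimorphism in $\B$. The object $(X^*)^+$ is dual to $X^+$. So there is a morphism
\[
  f\colon(Z\ot Y)^-\to(Z\ot X^*)^+
\]
of $\CTR_\CC(\B)$ with $q=(Z\ot\ev_X)(f\ot X)$. Factor $f=\iota\pi$ through its image $W$ in $\B$. For every $V\in\CC$,
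\begin{align*}
  (V\ot\iota)\,\sigma^+_{W,V}\,(\pi\ot V)
  &=\sigma^+_{Z\ot X^*,V}\,(f\ot V)\\
  &=(V\ot f)\,\sigma^-_{Z\ot Y,V}\\
  &=(V\ot\iota)\,\sigma^-_{W,V}\,(\pi\ot V).
\end{align*}
Here $V\ot\iota$ is a monomorphism and $\pi\ot V$ is an epimorphism. Thus $W\in\CC'$. Since $q$ factors through $W\ot X$, this object maps onto $Z$.
\end{proof}

To pass from quotients to a product decomposition we need the following. For rigid $\B$ the argument is standard.

\begin{Prop}\label{prop:ff}
Suppose that every object of $\CC\cap\CC'$ is a direct sum of copies of $I$. Then $\Phi_\B\colon\CC'\boxtimes\CC\to\B$ is exact and fully faithful.
\end{Prop}
\begin{proof}
The functor $(W,X)\mapsto W\ot X$ is exact in $W$ and right exact in $X$. It is also left exact in $X\in\CC$. This follows from the natural isomorphism
\[
  \Hom(T,W\ot X)\cong\Hom(T\ot X^*,W),\qquad T\in\B,
\]
because duality is exact on $\CC$ and $T\ot-$ is right exact. Hence $\Phi_\B$ is exact.

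Let $U\in\CC$ and $N\in\CC'$. We claim that composition
\begin{equation}\label{eq:comp}
  \Hom(I,N)\ot\Hom(U,I)\to\Hom(U,N)
\end{equation}
is bijective. It is surjective because the image of a morphism $U\to N$ lies in $\CC\cap\CC'$. It is injective because $I$ is simple with endomorphism ring $k$, so that the canonical morphism $U\to\Hom(U,I)^*\ot I$ is epic and $\Hom(I,N)\ot I\to N$ is monic.

For $W_i\in\CC'$ and $X_i\in\CC$ we have
\[
  \Hom(W_1\ot X_1,W_2\ot X_2)\cong\Hom\bigl(X_1\ot X_2^*,\ihom(W_1,W_2)\bigr).
\]
We saw in Section \ref{sec:prelim} that $\ihom(W_1,W_2)\in\CC'$. So \eqref{eq:comp} shows that the tensor product of morphisms is a bijection
\[
  \Hom(W_1,W_2)\ot\Hom(X_1,X_2)\to\Hom(W_1\ot X_1,W_2\ot X_2).
\]
That is, $\Phi_\B$ is fully faithful on objects of the form $W\boxtimes X$.

For arbitrary $P,Q\in\CC'\boxtimes\CC$, choose exact sequences $P_1\to P_0\to P\to0$ and $0\to Q\to Q^0\to Q^1$ with all $P_i$ and $Q^i$ of that form. Then $\Hom(P,Q)$ is the kernel of
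\[
  \Hom(P_0,Q^0)\to\Hom(P_1,Q^0)\oplus\Hom(P_0,Q^1).
\]
The same description holds after applying the exact functor $\Phi_\B$, which is therefore fully faithful.
\end{proof}

\subsection{Ordered \'etale algebras}\label{sec:ordered}

Let $\D$ be a pre-Tannakian category. For a commutative algebra $T$ in $\D$, the space $\Gamma(T)=\Hom(I,T)$ is a finite-dimensional commutative $k$-algebra. Call $T$ \emph{connected} if $\Gamma(T)$ has exactly two idempotents. Every commutative algebra in $\D$ is a finite product of connected ones. For algebra morphisms $x\colon A\to T$ and $y\colon B\to T$, we write $x\cdot y\colon A\ot B\to T$ for the algebra morphism they induce.

An \emph{ordered \'etale algebra} (compare \cite{CHS}) is a commutative algebra $A$, with multiplication $\mu$, together with idempotents $\delta,\lambda\in\Gamma(A\ot A)$ such that
\begin{itemize}
\item[(a)] $\mu(\delta)=1$, and $\delta$ annihilates the kernel of $\mu$;
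\item[(b)] $\delta$, $\lambda$ and $\lambda_{21}$ are pairwise orthogonal with sum $1$;
\item[(c)] $\lambda_{12}\lambda_{23}\lambda_{13}=\lambda_{12}\lambda_{23}$ in $\Gamma(A\ot A\ot A)$.
\end{itemize}
Subscripts indicate tensor factors. The Delannoy category is generated by the Schwartz space of the real line \cite{HSS}. This is an ordered \'etale algebra under pointwise multiplication, with $\delta$ and $\lambda$ the characteristic functions of $\{x=y\}$ and $\{x<y\}$.

For the Delannoy category itself the next result is due to \cite{ES}. Theorem \ref{thm:ordered} requires it for the images of all braided tensor functors.

\begin{Prop}\label{prop:ordered}
A pre-Tannakian category $\D$ generated by ordered \'etale algebras is inert.
\end{Prop}
\begin{proof}
Let $A$ be an ordered \'etale algebra and $T$ a connected commutative algebra. We first show that the set $P(T)$ of algebra morphisms $A\to T$ is finite and totally ordered.

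For $x,y\in P(T)$, the idempotent $(x\cdot y)(\delta)$ is $0$ or $1$. By (a) it is $1$ exactly when $x\cdot y$ factors through $\mu$, that is, when $x=y$. By (b) and (c), the relation
\[
  x<y\quad:\Longleftrightarrow\quad(x\cdot y)(\lambda)=1
\]
is therefore a strict total order. Put $\delta_x=(x\ot A)(\delta)\in\Gamma(T\ot A)$. The morphism $\id_T\cdot y$ sends $\delta_x$ to $1$ if $x=y$, and to $0$ otherwise. Hence the $\delta_x$ are linearly independent, and $P(T)$ is finite.

Now let $(M,\sigma)\in\CTR(\D)$, and put
\[
  e_X=c_{X,M}\,\sigma_{M,X}\colon M\ot X\to M\ot X\qquad(X\in\D).
\]
These automorphisms are natural in $X$, with $e_I=\id$ and $e_{X\ot Y}=(e_Y)_{13}(e_X)_{12}$. Let $H=M\ot M^*$ be the endomorphism algebra of $M$. By duality, $e_X$ corresponds to a morphism $\rho_X\colon X\to H\ot X$, and also to a morphism $\kappa_X\colon X\ot X^*\to H$.

Let $K\subset H$ be the sum of the images of all $\kappa_X$. The morphism $\kappa_I$ is the unit of $H$. Up to a permutation of tensor factors, $\kappa_{X\ot Y}$ is the product of $\kappa_Y$ and $\kappa_X$ in $H$. So $K$ is a subalgebra. Naturality of $e$ with respect to the symmetry $X\ot Y\to Y\ot X$ says that the order of the factors in this product is irrelevant. So $K$ is commutative.

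Each $\rho_X$ factors through $K\ot X$, and $\rho_{X\ot Y}$ is obtained from $\rho_X\ot\rho_Y$ by multiplying the two copies of $K$. Naturality with respect to the multiplication and unit of $A$ shows that $\rho_A\colon A\to K\ot A$ is an algebra morphism. Naturality with respect to $\lambda\colon I\to A\ot A$ gives $\rho_{A\ot A}(\lambda)=1\ot\lambda$.

Given a connected commutative algebra $T$ and an algebra morphism $t\colon K\to T$, define
\[
  g\colon P(T)\to P(T),\qquad g(x)=(t\cdot x)\rho_A.
\]
Then
\[
  \bigl(g(x)\cdot g(y)\bigr)(\lambda)=(t\cdot x\cdot y)\bigl(\rho_{A\ot A}(\lambda)\bigr)=(x\cdot y)(\lambda).
\]
Thus $g$ is a strictly increasing map from a finite totally ordered set to itself. It must be the identity.

Take for $T$ a connected factor of $K\ot A$, with projection $\pi$, and for $t$ and $x$ the restrictions of $\pi$ to $K$ and $A$. Then $t\cdot x=\pi$, and the equation $g(x)=x$ reads $\pi\rho_A=\pi(1_K\ot\id_A)$. This holds for every connected factor, so $\rho_A=1_K\ot\id_A$. In other words $e_A=\id$, which means that $A^+$ centralizes $(M,\sigma)$.

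The objects $X$ for which $X^+$ centralizes $(M,\sigma)$ form a tensor subcategory of $\D$. It contains the generators, so it is all of $\D$. By \eqref{eq:cent}, $(M,\sigma)=M^-=M^+$.
\end{proof}

\end{document}
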